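# Limit Strategies in One-Clock Robust Priced Timed Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a robust priced timed game a controller tries to reach a target cheaply against an opponent who may shift each of her delays by up to $\delta$. Every proposed delay must be at least $\delta$. The limit-strategy problem asks whether she can meet a cost bound as $\delta$ tends to $0$. Bouyer, Markey and Sankur proved it undecidable with 10 clocks. Guha, Krishna, Manasa and Trivedi lowered this to 5 clocks and left the one-clock case open. We show that one clock suffices: no algorithm distinguishes limit cost $0$ from limit cost $-\infty$. Even with non-negative prices and no resets, it is undecidable whether the optimal cost is below a threshold for all small $\delta$. Both results use the lower bound on the opponent's delays. On the positive side, the limit-strategy problem is decidable for the one-clock games without negative cycles studied by Guha et al., with or without that lower bound. Their optimal cost converges at rate $O(\delta)$ to a computable limit.

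## 1 Introduction

Priced timed games (PTGs) model the synthesis of cost-optimal real-time controllers. The controller and the environment move a token through the configurations of a timed automaton, and the controller wants to reach a target at least cost. The number of clocks determines decidability. The problem is undecidable with three clocks [3] and even with two [8]. With one clock it is decidable, for non-negative prices [4, 10] and for arbitrary prices [15].

Optimal strategies may need perfectly precise delays. Bouyer, Markey and Sankur [5] therefore let the environment perturb the controller's delays by up to $\delta$, under an *excess* or a *conservative* semantics. They showed that the limit problem $\delta\to0$ is undecidable with 10 clocks under the excess semantics. Guha, Krishna, Manasa and Trivedi [7] reduced this number to 5. They also solved one-clock games without negative cycles for a *fixed* $\delta$, and left the limit problem for one clock open. For the conservative semantics, with an environment that may act instantaneously, the limit problem has since been solved for divergent games by Monmege, Parreaux and Reynier [14] and for one-clock games by Bertrand, Gautrin and Parreaux [2].

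In this paper we settle the one-clock limit problem for the model of [7], in which the delays at all locations must be at least $\delta$.

Our first result is that the problem is undecidable. Robustness thus makes a decidable class of games undecidable. Earlier reductions store counters in clocks, whereas ours stores them in the optimal cost function, as tiny variations at clock values a multiple of $\delta$ apart. Unlike the 5-clock reduction, it uses environment locations and negative prices.

Our second result shows that negative cycles are necessary. Without them the limit exists and can be computed exactly, under both semantics, whether or not the environment may act instantaneously. This answers the question of [7] for the subclass considered there.

Several ingredients come from earlier work. Simulating machines by piecewise affine maps is classical [12]. Balaji et al. [1] simulate arithmetic by value iteration, using averaging in place of addition. Fearnley, Ibsen-Jensen and Savani [6] compute with one-clock cost functions to prove PSPACE-hardness. Our algorithm removes resets as in [4], sweeps the clock backwards as in [10], and uses the gain–bias equations of mean-payoff games [9, 11].

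## 2 Preliminaries

All our games have a single clock $x$. A *guard* is a bounded interval with endpoints in $\mathbb N$, so the clock is bounded, as in [2, 7, 15]. A *cost function* is either the constant $+\infty$ or a continuous function $\mathbb R_{\ge0}\to\mathbb R$ with finitely many affine pieces and rational coefficients.

**Definition 1 (Priced timed games).** A one-clock PTG consists of:

- disjoint finite sets $L_1$, $L_2$ and $T$ of controller, environment and target locations, with an initial location in $L=L_1\cup L_2$;
- finitely many transitions from $L$ to $L\cup T$, each carrying a guard and possibly a reset of $x$;
- a price $\eta_\ell\in\mathbb Z$ for each $\ell\in L$, and a cost function for each target.

The play starts in the initial location with $x=0$. In a state $(\ell,x)$ the owner of $\ell$ picks a delay $t\ge0$ and a transition whose guard contains $x+t$. This costs $\eta_\ell t$. A player who has a legal move must make one. A play that reaches a target costs the sum of the costs of its moves plus the value of the target's cost function. A play that is infinite, or gets stuck outside $T$, costs $+\infty$.

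A strategy maps histories to moves. The cost of a controller strategy is the supremum of the costs of the plays compatible with it. The optimal cost is the infimum over all her strategies. We freely use the dynamic programming principle: a game can be stopped at any states, with their optimal costs as final payments.

**Theorem 2 ([15]).** The optimal cost of a one-clock PTG with arbitrary integer prices and target costs $0$ is computable.

## 3 Robust Semantics

A robust PTG (RPTG) is a PTG played under the following rules. The environment is now also called the *perturbator*.

**Definition 3 (Perturbation semantics).** Let $\delta>0$ and $\kappa\in\{0,1\}$.

- At $(\ell,x)$ with $\ell\in L_1$, the controller proposes a delay $t\ge\delta$ and a transition. Under the *excess* semantics its guard must contain $x+t$. Under the *conservative* semantics it must contain $[x+t-\delta,x+t+\delta]$. The perturbator then picks the actual delay $u\in[t-\delta,t+\delta]$.
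- At $(\ell,x)$ with $\ell\in L_2$, the perturbator picks a delay $u=t\ge\kappa\delta$ and a transition whose guard contains $x+t$.

In both cases the move costs $\eta_\ell u$, and the clock becomes $x+u$, or $0$ after a reset.

Section 3 of [7] opens by requiring a delay of at least $\delta$ at all locations. This is the case $\kappa=1$. The formal transition relation in [7] does not repeat the requirement, and [2, 14] place no lower bound on the perturbator's own delays. We therefore also treat $\kappa=0$.

We write $\mathrm{OptCost}^\delta_{\mathcal R}$ for the optimal cost of $\mathcal R$ from its initial state. Since the legal moves depend on $\delta$, a *limit strategy* is a family $(\sigma^\delta)_{\delta>0}$ of controller strategies. Its *limit cost* is the upper limit of their costs as $\delta\to0$. (The families we exhibit have a true limit.) The *limit-strategy problem* asks whether some limit strategy has limit cost at most a given rational $K$. Equivalently, it asks whether
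$$\limsup_{\delta\to0}\mathrm{OptCost}^\delta_{\mathcal R}\le K .$$

**Theorem 4 (Known results).**

1. Under the excess semantics the limit-strategy problem is undecidable with 10 clocks [5] and with 5 clocks [7].
2. Under the excess semantics and for fixed $\delta$, the optimal cost of a one-clock RPTG without negative cycles is computable [7].
3. Under the conservative semantics with $\kappa=0$, the limit problem is decidable for one-clock games in which no state has unperturbed optimal cost $-\infty$ [2].

An RPTG has *no negative reset cycle* if, for all small $\delta$, every finite play that starts in a state $(\ell,0)$ and returns to it by a reset has non-negative cost. This class contains the no-negative-cycle class of [7], all games with non-negative prices, and all reset-free games. Our results are the following two theorems.

**Theorem 5.** Let $\kappa=1$, under either semantics. From a two-counter machine $\mathcal M$ one can construct one-clock RPTGs $\mathcal R$ and $\mathcal R'$ with target costs $0$, and an integer $K$, such that the following hold for all sufficiently small $\delta$.

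1. $\mathcal R$ has a single resetting transition. $\mathrm{OptCost}^\delta_{\mathcal R}$ is $0$ if $\mathcal M$ halts, and $-\infty$ otherwise.
2. $\mathcal R'$ has non-negative prices and no resets. $\mathrm{OptCost}^\delta_{\mathcal R'}$ equals $K$ if $\mathcal M$ halts, and is less than $K$ otherwise.

In particular, the limit-strategy problem is undecidable with one clock.

**Theorem 6.** Let $\kappa\in\{0,1\}$, under either semantics. Given a one-clock RPTG $\mathcal R$ with no negative reset cycle, one can compute $v\in\mathbb Q\cup\{+\infty\}$ such that $\mathrm{OptCost}^\delta_{\mathcal R}=v+O(\delta)$. If $v=+\infty$, the optimal cost is $+\infty$ for all small $\delta$. In particular, the limit-strategy problem is decidable for these games.

Sections 4 and 5 prove these theorems. Four proofs from Section 5 are given in the appendix.

## 4 Undecidability with 1 clock

Throughout this section $\kappa=1$. We reduce from the halting problem for two-counter machines [13]. The machine $\mathcal M$ has instructions $I_1,\dots,I_n$ with $n\ge2$, and starts at $I_1$ with both counters $0$. The instruction $I_n$ halts, and we regard it as a jump to itself. Every other instruction is an increment, or a decrement with zero test.

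We use the coordinate
$$\xi=(x-1)/\delta$$
and divide all costs by $\delta$. In these units $\delta=1$, prices are unchanged, and the play starts at $\xi=-1/\delta$. For a constant $P$, the optimal costs at $\xi=-kP$ will encode the configuration of $\mathcal M$ after $k$ steps. The computation thus runs backwards from $x=1$, and it gets longer as $\delta$ shrinks.

### 4.1 From counters to monotone circuits

Encode a configuration by $y=(o,q_1,\dots,q_n,c_1,c_2)$. Here $c_1,c_2$ are the counters, $q_i$ is $1$ at the current instruction and $0$ elsewhere, and $o$ is $0$ at $I_n$ and $-1$ elsewhere. Let $y(k)$ encode the configuration after $k$ steps.

Give each branch of $I_i$ an indicator. It is $q_i$ for an increment or for halting, $\min(q_i,c_b)$ for a decrement of $c_b$, and $q_i-\min(q_i,c_b)$ for the corresponding zero branch. Then:

- the next $q_j$ is the sum of the indicators of the branches leading to $I_j$;
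- the next $c_b$ is $c_b$ plus the indicators of its increments, minus those of its decrements;
- the next $o$ is minus the sum of the indicators of the branches not leading to $I_n$.

So $y(k+1)=\Phi(y(k))$, where $\Phi$ is built from the coordinates using $+,-,\min,\max$ (write an empty sum as $o-o$). In particular $\Phi(\alpha y)=\alpha\Phi(y)$ for $\alpha>0$.

A *circuit* is an expression built from variables using $\min$, $\max$ and the quarter-sum $\mathrm{qs}(a,b)=(a+b)/4$.

**Lemma 7.** One can compute circuits $\Psi=(\Psi_1,\dots,\Psi_m)$ in $m$ variables and $a(0)\in\{-1,0,1\}^m$ such that the sequence $a(k+1)=\Psi(a(k))$ has the following properties. All its entries, and all values of gates, lie in $[-1,1]$. Moreover $a_1(k)=0$ if $\mathcal M$ halts within $k$ steps, and $a_1(k)<0$ otherwise.

*Proof.* For every expression $\varphi$ over $+,-,\min,\max$ and all large $j$, circuits compute both $2^{-j}\varphi(y)$ and $-2^{-j}\varphi(y)$ from $(y,-y)$. This follows by induction on $\varphi$. The gate $\mathrm{qs}(a,a)=a/2$ raises $j$ by one, so exponents can be equalized. Negation swaps the two circuits, addition uses $\mathrm{qs}$, and $-\min(\varphi,\varphi')=\max(-\varphi,-\varphi')$.

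We obtain $\Psi$ and $j$ with $\Psi(y,-y)=2^{-j}(\Phi(y),-\Phi(y))$. Put $a(0)=(y(0),-y(0))$. By homogeneity, $a(k)=2^{-jk}(y(k),-y(k))$. All three gates preserve $[-1,1]$. ∎

### 4.2 Basic modules

For now we ignore guards and let $\xi$ range over $\mathbb R$. *Terms* are built from variables, which stand for functions $\mathbb R\to\mathbb R$, and from the linear functions $\sigma\xi$ with $\sigma\in\mathbb Z$ and $|\sigma|\le5$. The operations are $\min$, $\max$ and
$$(S_{n,c}F)(\xi)=F(\xi+n)+c,\qquad (W_rF)(\xi)=\sup_{t\ge0}\bigl(F(\xi+t)-rt\bigr),$$
where $n,c\in\mathbb Z$ and $r\in\{0,1,2,3\}$. As long as the suprema are finite, all operations preserve the property of being $5$-Lipschitz. The shifts $S_{n,c}$ commute with the other operations.

We use three kinds of locations. Each is labelled by a function determined by the labels of its successors.

| Kind | Owner | Price | Labels of successors | Label |
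|---|---|---|---|---|
| (C) | controller | $p\ge5$ | $F_1,\dots,F_k$ | $S_{2,2p}\min_iF_i$ |
| (P) | perturbator | $-p\le-5$ | $F_1,\dots,F_k$ | $S_{1,-p}\max_iF_i$ |
| (W) | perturbator | $-r$ | $F$ | $S_{1,-r}W_rF$ |

Suppose the labels of the successors are $5$-Lipschitz. Then each label is the optimal cost of making one move and then paying the label of the successor:

- In (C), the function $u\mapsto pu+F_i(\xi+u)$ is non-decreasing. So it is optimal to propose $t=1$ and to perturb by $+1$.
- In (P), the function $t\mapsto-pt+F_i(\xi+t)$ is non-increasing, so $t=1$ is optimal.
- In (W), the claim is the definition of $W_r$.

Kind (P) is where $\kappa=1$ matters. The perturbator is forced to accept a negative cost, which can cancel the cost he inflicts in (C).

A *module* for a term $E$ is a finite tree of such locations whose exits are variables or linear functions, and whose root label is identically equal to $E$. Define $\nu(E)\in\mathbb Z\cup\{-\infty\}$ by $\nu(\sigma\xi)=-\infty$, by $\nu(X)=3$ for a variable $X$, and by
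$$\nu(\min(F,G))=\nu(\max(F,G))=2+\max(\nu(F),\nu(G)),$$
$$\nu(W_rF)=1+\nu(F),\qquad \nu(S_{n,c}F)=\nu(F)-n.$$

**Lemma 8.** For all integers $n\ge\nu(E)$ and $c$, one can construct a module for $S_{n,c}E$.

*Proof.* For $n\ge3$, take a chain of one (C) location of price $p$ and $n-2$ (P) locations of prices $-p_j$. It applies the shift $S_{n,\,2p-\sum p_j}$. Every integer $c$ equals $2p-\sum p_j$ for suitable $p,p_j\ge5$. This handles variables. It also handles linear functions for every $n$, since $S_{n,c}(\sigma\xi)=S_{3,\,c+\sigma(n-3)}(\sigma\xi)$.

The remaining cases follow by induction.

- For $\min(F,G)$, use a (C) location of price $5$ leading to modules for $S_{n-2,c-10}F$ and $S_{n-2,c-10}G$.
- For $\max(F,G)$, use a (P) location of price $-5$ leading to modules for $S_{n-1,c+5}F$ and $S_{n-1,c+5}G$.
- For $W_rF$, use a (W) location leading to a module for $S_{n-1,c+r}F$.
- For $S_{n',c'}F$, use a module for $S_{n+n',c+c'}F$. ∎

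### 4.3 Averaging module

We represent a number by the height of a line segment. A function $F$ *displays* $(a,\sigma,\lambda)$ at the point $p$ if
$$F(p+u)\le a+\sigma u\ \text{ for all }u\ge-\lambda,\qquad\text{with equality for }-\lambda\le u\le1 .$$
For $r\in\{1,2,3\}$ put
$$\mathrm{Mix}_r(F,G)=S_{-2,2r}\,W_r\min(F,G).$$
Here the perturbator chooses a time, and then the controller chooses between $F$ and $G$. His best time is the one at which the two segments cross, which averages their heights.

**Lemma 9.** Let $|a|,|b|\le1$ and $\lambda\ge3$. Suppose that, at $p$, $F$ displays $(a,r+1,\lambda)$ and $G$ displays $(b,r-1,1)$. Then $\mathrm{Mix}_r(F,G)$ displays $\bigl(\frac{a+b}2,r,\lambda-2\bigr)$ at $p$.

*Proof.* Take $p=0$. Put $H(w)=\min(F,G)(w)-rw$ and $w^*=(b-a)/2\in[-1,1]$. For $-\lambda\le w\le w^*$ we have $H(w)\le a+w\le\frac{a+b}2$. For $w\ge w^*$ we have $H(w)\le b-w\le\frac{a+b}2$. Also $H(w^*)=\frac{a+b}2$. Now
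$$\mathrm{Mix}_r(F,G)(u)=ru+\sup_{w\ge u-2}H(w).$$
For $u\ge2-\lambda$ the supremum is at most $\frac{a+b}{2}$. If also $u\le1$, its range includes $w^*$, so equality holds. ∎

Let $Z$ be a distinguished variable, and define
$$\mathrm{QS}(F,G)=\mathrm{Mix}_2\bigl(\mathrm{Mix}_3(Z,F),\ \mathrm{Mix}_1(G,0)\bigr).$$
Suppose that, at $p$, $Z$ displays $(0,4,7)$, $F$ displays $(a,2,3)$ and $G$ displays $(b,2,3)$, where $|a|,|b|\le1$. By Lemma 9 the two inner terms display $(a/2,3,5)$ and $(b/2,1,1)$. Hence $\mathrm{QS}(F,G)$ displays $(\mathrm{qs}(a,b),2,3)$. Clearly $\min(F,G)$ and $\max(F,G)$ display $(\min(a,b),2,3)$ and $(\max(a,b),2,3)$.

Let $E_i$ be the term in the variables $X_1,\dots,X_m,Z$ obtained from $\Psi_i$ by replacing $\mathrm{qs}$ with $\mathrm{QS}$. Induction on the circuit gives the following.

> **(★)** Let $a\in[-1,1]^m$. If, at $p$, $Z$ displays $(0,4,7)$ and each $X_j$ displays $(a_j,2,3)$, then each $E_i$ displays $(\Psi_i(a),2,3)$ at $p$.

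### 4.4 Iteration module

Write $X_0=Z$ and $E_0=Z$. Define
$$g_0=\min(4\xi,\,8-4\xi),\qquad g_i=a_i(0)+2\xi\quad(1\le i\le m),\qquad h=-5\xi-70 .$$
Note that $h\le g_i$ on $[-7,\infty)$ for every $i$. The output term is
$$\mathrm{Out}=\min(X_1,\,S_{1,-4}Z).$$
Fix an integer $P\ge20$ with $P\ge1+\nu(\mathrm{Out})$ and $P\ge4+\nu(E_i)$ for all $i$. Consider the system
$$X_i=\max\bigl(g_i,\ \min(h,\ S_{P,0}E_i)\bigr),\qquad 0\le i\le m. \tag{1}$$
By Lemma 8, the right-hand sides of (1) and the term $S_{P,0}W_0\mathrm{Out}$ have modules. Put $p_k=-kP$.

**Lemma 10.** System (1) has a $5$-Lipschitz solution with the following properties.

1. For every $k\ge0$, at $p_k$, $Z$ displays $(0,4,7)$ and each $X_i$ with $i\ge1$ displays $(a_i(k),2,3)$.
2. $\mathrm{Out}\le0$. Moreover $\mathrm{Out}(\xi)=0$ exactly when $\xi=p_k$ for some $k$ such that $\mathcal M$ halts within $k$ steps.
3. On some right half-line, $h<S_{P,0}E_i$ for every $i$, and every argument of an operator $W_r$ is non-increasing. Also $\mathrm{Out}(\xi)\to-\infty$ as $\xi\to\infty$.

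*Proof.* Consider $5$-Lipschitz functions $X_i$ that equal $g_i$ on $[-7,\infty)$. Every argument of a $W_r$ is then bounded above on a right half-line, because it is at most one of $Z$, $0$, $\mathrm{Mix}_1(G,0)\le2$ and $S_{1,-4}Z$. So all suprema are finite. The right-hand sides of (1) are again $5$-Lipschitz and equal $g_i$ on $[-7,\infty)$.

Each right-hand side has a module, so its value at $\xi$ depends only on the variables restricted to $[\xi+1,\infty)$. Iterate (1), starting from $X_i=g_i$. After $j$ iterations the functions no longer change on $[-7-j,\infty)$. Their limit is the required solution.

*(3)* By induction, every subterm of the $E_i$ and of $\mathrm{Out}$ is affine on a right half-line, with slope $-4$, $0$ or $2$. For the case of $W_r$, its argument is bounded above there, so the slope is at most $0$ and $W_r$ leaves this tail unchanged. The claims follow because $h$ has slope $-5$ and the tail of $Z$ has slope $-4$.

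*(1)* For $k=0$ this holds because $X_i=g_i$ on $[-7,\infty)$. Assume it holds for $k$. By (★), and directly for $i=0$, $S_{P,0}E_i$ displays the required triple $(a,\sigma,\lambda)$ at $p_{k+1}$. We have
$$g_i(p_{k+1}+u)\le1+\sigma p_{k+1}+\sigma u\le a+\sigma u$$
for all $u$. For $u\le1$ we have $h(p_{k+1}+u)\ge25\ge a+\sigma u$. So the $\max$ and $\min$ in (1) preserve both the upper bound and the equality.

*(2)* On $[-7,\infty)$ we have $Z=g_0\le4$, with equality only at $\xi=1$. For $\xi<-7$ we have $g_0(\xi)<4$ and $Z(\xi)\le\max(g_0(\xi),Z(\xi+P))$. By induction from right to left, $Z\le4$, and equality can hold only at the points $p_k+1$. It does hold there, by (1). Since $X_1(p_k)=a_1(k)$, the claim follows from Lemma 7. ∎

### 4.5 Complete Reduction

Take the modules for the right-hand sides of (1), and the module for $S_{P,0}W_0\mathrm{Out}$, whose root is the initial location. Redirect every exit $X_i$ to the root of the module that defines $X_i$. The solution from Lemma 10 gives each location $\ell$ a $5$-Lipschitz label $f_\ell$, and these labels satisfy the table in Section 4.2.

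The module defining $X_i$ has a controller location for $\min(h,S_{P,0}E_i)$. We call its transition to the second argument a *return transition*. Every cycle contains a return transition and a perturbator location.

By Lemma 10(3) there is a constant $C\ge0$, and a choice of optimal one-step moves, with two properties. Return transitions are used only when $\xi<C$. At a (W) location the delay either equals $1$ or ends at a point $\xi\le C$. At all other locations the proposed delay is $1$.

We now add guards. Let $d(\ell)$ be the greatest length of a path that ends in $\ell$ and uses no return transition. Return transitions get the guard $x\le2$. All other transitions leaving $\ell$ get the guard $x\le2d(\ell)+4$.

Put $B=2\max_\ell d(\ell)+6$. Replace each exit $\sigma\xi$ by two perturbator locations followed by the target:
$$\boxed{\text{price }-\sigma}\ \xrightarrow{\,x=B\,}\ \boxed{\text{price }\sigma(B-1)}\ \xrightarrow{\,x=B+1\,}\ \text{target of cost }0 .$$
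When entered with $x\le B-1$, this gadget costs exactly
$$-\sigma(B-x)+\sigma(B-1)=\sigma(x-1)=\delta\,\sigma\xi .$$
Call the resulting reset-free game $\mathcal R_0$. It is computable from $\mathcal M$ and does not depend on $\delta$.

**Lemma 11.** For $\delta\le1/(C+2)$, under either semantics,
$$\mathrm{OptCost}^\delta_{\mathcal R_0}=\delta\cdot\max\{\mathrm{Out}(\xi):\xi\ge P-1/\delta\},$$
and each player has a strategy that guarantees this cost.

*Proof.* By the choice of guards, in every play a module location $\ell$ is entered with $x\le2d(\ell)+3$, and an exit gadget with $x\le B-1$.

The chosen moves are therefore legal under both semantics. A minimal delay, even after perturbation, increases $x$ by at most $2\delta\le1$. A return transition is used only when $x+2\delta\le1+(C+2)\delta\le2$. A longer delay at a (W) location ends at $x\le1+C\delta\le2$.

Consider the accumulated cost plus $\delta f_\ell((x-1)/\delta)$. On entering an exit gadget this quantity equals the final cost of the play. If the perturbator makes his chosen moves and always perturbs by $+\delta$, it never decreases. If the controller makes her chosen moves, it never increases.

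In the latter case the play never gets stuck. It is also finite, because every cycle contains a perturbator location, which takes time at least $\delta$, and the clock is bounded. So it reaches the target.

Both players thus guarantee the initial value of the quantity, which is $\delta\,(S_{P,0}W_0\mathrm{Out})(-1/\delta)$. The supremum in $W_0$ is attained, because $\mathrm{Out}$ is continuous and tends to $-\infty$. ∎

*Proof of Theorem 5.* By Lemmas 10 and 11, for all small $\delta$ the optimal cost of $\mathcal R_0$ is $0$ if $\mathcal M$ halts, and strictly negative otherwise.

To obtain $\mathcal R$, replace the target by a controller location of price $0$ and make it initial. Give it two transitions with guard $x\le B+2$. One leads to a target of cost $0$. The other resets $x$ and starts a round of $\mathcal R_0$.

If $\mathcal M$ does not halt, then for each small $\delta$ the controller can secure a fixed negative cost in every round. Playing enough rounds gives cost at most $-1/\delta$, or any other bound. If $\mathcal M$ halts, the perturbator makes every round cost at least $0$, and the controller achieves $0$ by leaving at once. So a limit strategy of limit cost at most $-1$ exists if and only if $\mathcal M$ does not halt.

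To obtain $\mathcal R'$, add to every price of $\mathcal R_0$ an integer $\Lambda$ that makes all prices non-negative. Every play that reaches the target lasts exactly $B+1$ time units, so its cost increases by $K=\Lambda(B+1)$. ∎

*Remark.* The game $\mathcal R$ satisfies the hypothesis of Theorem 4(3). Without perturbations or minimal delays, the environment can start each round by waiting until $x=1$ at price $0$, and then never wait outside the exit gadgets. The controller's locations in $\mathcal R_0$ have price at least $5$, and an exit costs at least $-5(x-1)$. Each full round then costs at least $0$, so no state has optimal cost $-\infty$. The minimal delay of the perturbator is therefore what separates Theorem 5 from the decidability result of [2].

## 5 Decidability without Negative Cycles

The limit cost can differ from the unperturbed cost because cycles mix prices. For example, let $A$ be an initial controller location of price $3$, and let $A'$ be a perturbator location of price $0$. Take transitions $A\to A'$ with guard $x\le1$, $A'\to A$ with guard $x\le2$, and $A\to\text{target}$ with guard $1\le x\le3$. The unperturbed cost is $3$. For $\kappa=1$, each turn of the cycle spends at most $2\delta$ in $A$ and at least $\delta$ in $A'$, and the limit cost is $2$.

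We prove Theorem 6 in three steps. We remove resets, solve a finite game near each integer clock value, and compute the mixed prices between consecutive integers.

We write $F\approx G$ if, for all small $\delta$, both sides are $+\infty$ or they differ by $O(\delta)$, uniformly over the stated range of clock values.

### 5.1 Transformation 1: RPTG to reset-free RPTG

**Lemma 12.** If Theorem 6 holds for reset-free games, then it holds in general.

The proof is in Appendix A. From now on the game is reset-free, and $V(\ell,x)$ is its optimal cost from $(\ell,x)$ with parameter $\delta$.

For a positive integer $D$, we may multiply all guard constants by $D$ and replace each cost function $f$ by $Df(x/D)$. This only scales $\delta$ and all costs by $D$. So we assume that the cost functions are affine between consecutive integers.

Let $m_\ell=1$ for $\ell\in L_1$ and $m_\ell=\kappa$ for $\ell\in L_2$. We will use the following observation twice.

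> **(†)** Let $x\le y$. The moves from $(\ell,x)$ with $x+t\ge y+m_\ell\delta$ are exactly the moves from $(\ell,y)$, at an extra cost $\eta_\ell(y-x)$. If there are any, they can be replaced by a single action *wait*, which ends the game at cost $\eta_\ell(y-x)+V(\ell,y)$. Every other move ends with the clock below $y+2\delta$.

Let $M$ be the largest guard constant. For $c=M,M-1,\dots,0$ we compute a vector $v^c$ over $\mathbb Q\cup\{+\infty\}$ such that
$$V(\ell,x)\approx v^c_\ell\qquad\text{for }\ell\in L\cup T,\ x\in(c,c+3\delta]. \tag{2}$$
For $c=M$, take $+\infty$ on $L$, and for each target the value of its cost function at $M$.

### 5.2 Transformation 2: Integer boundaries to finite games

Fix $c$. A transition is *inner* if its guard contains $(c-1,c)$. A vector $z$ is *consistent* if every inner transition $\ell\to\ell'$ satisfies $z_\ell\le z_{\ell'}$ when $\ell\in L_1$, and $z_\ell\ge z_{\ell'}$ when $\ell\in L_2$.

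**Lemma 13.** From $v^c$ one can compute, for each $\ell$, a constant that is $\approx V(\ell,c)$. If $c\ge1$, one can also compute an integer $N\ge5$ and a consistent vector $z$ such that
$$V(\ell,x)\approx z_\ell\qquad\text{for }x\in[c-N\delta,\ c-(N-2)\delta].$$
If $\kappa=0$, no cycle of inner transitions consists of perturbator locations with finite $z_\ell$.

*Proof.* Put $\xi=(x-c)/\delta$. The *boundary game* is played on the states $(\ell,\xi)$ with $\xi\le0$, with $\delta=1$ and all prices $0$. Guards are evaluated by treating negative points as lying in $(c-1,c)$, zero as $c$, and positive points as lying in $(c,c+1)$.

The owner of $\ell$ proposes a point $\xi'\in[\xi+m_\ell,1+m_\ell)$ and a transition. The owner may instead *wait*, for the payoff $v^c_\ell$, if the original game has a legal move at $(\ell,c+\delta)$. This condition does not depend on $\delta$ when $\delta<1/4$. On entering a target $\ell'$, or any $\ell'$ with $\xi>0$, the game ends with payoff $v^c_{\ell'}$. Infinite and stuck plays cost $+\infty$. Let $U(\ell,\xi)$ be the optimal cost.

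Apply (†) with $y=c+\delta$, and use (2). For fixed $N$, the original game from $\xi\in[-N,0]$ becomes the boundary game, up to an error $O(\delta)$ in the payoffs and the cost of at most $(N+3)\delta$ time units. Hence $V(\ell,c+\delta\xi)\approx U(\ell,\xi)$ on $[-N,0]$. For $c=0$ only $\xi=0$ is relevant.

Call the integers and the open intervals between them *regions*. The regions of the legal proposals depend only on $\ell$, the transition and the region of $\xi$. The regions of the possible outcomes depend only on the region of the proposal. Since $\xi$ never decreases, the boundary game on $[-N,0]$ has a finite quotient. So $U$ is computable there, and its values lie in the finite set $\{v^c_\ell\}_\ell\cup\{+\infty\}$.

Let $\xi_1<\xi_2\le-3$. Every option at $(\ell,\xi_2)$ is also an option at $(\ell,\xi_1)$. Any further option at $\xi_1$ uses an inner transition, which is also legal at $\xi_2$ with the minimal delay. So the two states are either both stuck or both not stuck. Therefore $U(\ell,\cdot)$ is monotone on $(-\infty,-3]$, and hence constant on a left half-line.

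Try $N=5,6,\dots$ until every $U(\ell,\cdot)$ is constant on $[-N,-N+2]$, and let $z$ be the vector of these constants. Taking an inner transition from $-N$ with the minimal delay shows that $z$ is consistent. If $\kappa=0$, the perturbator can stay forever on a cycle of inner transitions through his own locations, so $z=+\infty$ on such a cycle. ∎

### 5.3 Solving the game between two integers

Stop the game on $(c-1,c)$ as soon as $x\ge y=c-N\delta$, and apply (†). The remaining moves use inner transitions. As in the last proof, a location that has a legal move at $x\le y$ also has one at $y$. Otherwise its optimal cost is $+\infty$ at both points. So we may always offer *wait*.

If $z_\ell=+\infty$, then $V(\ell,\cdot)=+\infty$ on $(c-1,y]$. Indeed, from such locations the perturbator can wait, and by consistency the controller can only wait or move to another such location. Also by consistency, no perturbator location with finite $z_\ell$ has an inner transition into them. We delete these locations.

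We treat each remaining target as a perturbator location without transitions, whose price is minus the slope of its cost function on $[c-1,c]$. Its *wait* action then pays exactly its cost function.

Put $\tau_\ell=2$ at controller locations and $\tau_\ell=\kappa$ at perturbator locations. By Lemma 13, every cycle contains a location with $\tau_\ell>0$.

An inner transition $\ell\to\ell'$ is *tight* for $z$ if $z_\ell=z_{\ell'}$. A pair of vectors $(\rho,b)$ is a *gain–bias pair* for $z$ if the following hold at controller locations, and hold with the inequalities reversed at perturbator locations.

- **(G1)** $\rho_\ell\le\eta_\ell$, and $\rho_\ell\le\rho_{\ell'}$ for every tight $\ell\to\ell'$.
- **(G2)** $b_\ell\le\tau_\ell(\eta_\ell-\rho_\ell)+b_{\ell'}$ for every tight $\ell\to\ell'$ with $\rho_{\ell'}=\rho_\ell$.
- **(G3)** Either $\rho_\ell=\eta_\ell$, or some transition in (G2) gives equality.

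The gain $\rho_\ell$ is the price per time unit that results from optimal play along tight transitions.

**Lemma 14.** A rational gain–bias pair exists, and one can be computed from the set of tight transitions.

> **Algorithm 1.** Set $s_0=0$ and $v(0)=z$. While $s_j<1$:
>
> 1. Compute a gain–bias pair $(\rho,b)$ for $v(s_j)$ by Lemma 14.
> 2. Let $a$ be the largest number at most $1-s_j$ such that $v(s_j)+a\rho$ is consistent.
> 3. Set $v(s_j+s)=v(s_j)+s\rho$ for $0\le s\le a$, set $s_{j+1}=s_j+a$, and increase $j$.

By (G1), $a$ is positive. The next two lemmas give correctness and termination. Lemmas 14, 15 and 16 are proved in Appendices B, C and D.

**Lemma 15.** Let $(\rho,b)$ be a gain–bias pair for a consistent vector $z$. Let $a>0$ be such that $z+a\rho$ is consistent. Let $y\in(c-1,c-N\delta]$, possibly depending on $\delta$, and suppose that $V(\ell,\cdot)\approx z_\ell$ on $[y,y+2\delta]$ for every $\ell$. Then
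$$V(\ell,y-s)\approx z_\ell+s\rho_\ell\qquad\text{for }0\le s\le a\text{ with }y-s>c-1 .$$

**Lemma 16.** Algorithm 1 terminates.

*Proof of Theorem 6.* Given $v^c$ with $c\ge1$, apply Lemma 13 and run Algorithm 1. Apply Lemma 15 to each of its finitely many rounds, with $y=c-N\delta-s_j$. The conclusion for one round supplies the hypothesis for the next. Since $v$ is Lipschitz, we obtain $V(\ell,x)\approx v_\ell(c-x)$ on $(c-1,c-N\delta]$. So (2) holds for $v^{c-1}=v(1)$, extended by $+\infty$ on the deleted locations.

Once $v^0$ is known, Lemma 13 gives a constant $v\approx V(\ell,0)$ for the initial location $\ell$. Lemma 12 extends this to games with resets. Finally, choosing a $\delta$-optimal strategy for each $\delta$ gives a limit strategy of limit cost $v$, and none does better. The limit-strategy problem is therefore decided by testing $v\le K$. ∎

## 6 Conclusion and Future Work

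When every proposed delay must be at least $\delta$, the limit-strategy problem for one-clock robust priced timed games is undecidable in general and decidable without negative reset cycles. Theorems 5(2) and 6 together show where the difficulty lies. A reset-free game has a computable limit, but it is undecidable whether its optimal cost eventually equals that limit or stays below it. A reset cycle can add up this deviation without bound.

Several questions remain. Our termination proof gives no complexity bound for Algorithm 1. Following [7], we have not considered prices on transitions. We also do not settle the excess semantics with negative cycles when $\kappa=0$.

## Appendix

### A. Proof of Lemma 12

Let $\mathcal R_j$ be the game in which taking a $(j+1)$-th reset costs $+\infty$. We claim that $\mathcal R$ and $\mathcal R_{|L|+1}$ have the same optimal cost for small $\delta$. Limiting the resets cannot lower the optimal cost, so one inequality is clear.

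For the other, let $\sigma$ be a controller strategy of finite cost. No infinite play is compatible with $\sigma$. The controller follows $\sigma$ along a virtual history. Whenever a reset enters a state $(\ell,0)$ with $\ell\in L$, she replaces the virtual history by an extension of it, possibly the same history, with these properties:

- it is compatible with $\sigma$ and ends with a reset into $(\ell,0)$;
- none of its proper extensions compatible with $\sigma$ ends with such a reset.

Such an extension exists, since otherwise we could build an infinite play compatible with $\sigma$. The inserted segment has non-negative cost, so the real cost never exceeds the virtual cost. Each location of $L$ is now entered by a reset at most once. This proves the claim.

Up to its first reset, $\mathcal R_j$ is a reset-free game. A resetting transition into $\ell'$ acts as a transition to a target of constant cost. This constant is the optimal cost of $\mathcal R_{j-1}$ from $(\ell',0)$, or $+\infty$ if $j=0$. By induction it is $\approx$ a computable constant independent of $\delta$. Substituting that constant changes optimal costs by $O(\delta)$, and the reset-free case then applies to every initial location. ∎

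### B. Proof of Lemma 14

We use the standard vanishing-discount argument. For $\lambda>0$ consider the equations
$$w_\ell=\operatorname{opt}_\ell\Bigl(\{\eta_\ell\}\cup\Bigl\{\frac{w_{\ell'}+\lambda\tau_\ell\eta_\ell}{1+\lambda\tau_\ell}:\ \ell\to\ell'\text{ tight}\Bigr\}\Bigr),$$
where $\operatorname{opt}_\ell$ is $\min$ at controller locations and $\max$ at perturbator locations.

The right-hand side preserves the box of vectors with entries between the least and the greatest price. It is non-expansive in the supremum norm. Some iterate of it is a contraction, because every cycle contains a location with $\tau_\ell>0$. So there is a unique solution $w(\lambda)$, and it lies in the box. The same holds if we fix one option at each location, and then the solution is a rational function of $\lambda$ over $\mathbb Q$.

One choice of options is optimal along a sequence $\lambda\to0$. Its solution is bounded, so it has an expansion $\rho+\lambda b+O(\lambda^2)$ with rational $\rho$ and $b$. Along this sequence, at a controller location,
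$$w_\ell\le\eta_\ell,\qquad(1+\lambda\tau_\ell)w_\ell\le w_{\ell'}+\lambda\tau_\ell\eta_\ell\quad\text{for every tight }\ell\to\ell',$$
with equality for the chosen option. The terms of order $0$ give (G1). When $\rho_\ell=\rho_{\ell'}$, the terms of order $1$ give (G2). The chosen option gives (G3). Perturbator locations are symmetric.

To compute a pair, try the finitely many choices of options and test (G1)–(G3). ∎

### C. Proof of Lemma 15

Write states as $(\ell,s)$ with $s=y-x$. By (†), up to an error $O(\delta)$ in the final payment, the game from $s>0$ is as follows. The owner may *wait*, which ends the game at cost $\eta_\ell s+z_\ell$. Otherwise the owner takes an inner transition with a proposed delay $t\in[m_\ell\delta,\ s+m_\ell\delta)$. This leads to $(\ell',s')$ with $s'=s-u>-2\delta$. If $s'\le0$, the game ends with the payment $z_{\ell'}$.

**A potential.** Put $v(s)=z+s\rho$. Call a transition $\ell\to\ell'$ *permanent* if $v_\ell=v_{\ell'}$ on all of $[0,a]$. These are exactly the transitions in (G2). For any other inner transition, $v_{\ell'}-v_\ell$ is affine, is not identically zero, and does not change sign on $[0,a]$. So there is a constant $H$ such that, for small $\delta$, every non-permanent transition satisfies
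$$|v_{\ell'}(s)-v_\ell(s)|\ge2\delta\,\|b\|_\infty\qquad\text{for }s\in[H\delta,\,a-H\delta]. \tag{3}$$

Let $\pi(s)$ be the point of $[H\delta,a-H\delta]$ nearest to $s$. The function $\theta(s)=s-\pi(s)$ is non-decreasing, and it is $O(\delta)$ on $[-2\delta,a]$. Define
$$w_\ell(s)=v_\ell(\pi(s))+\delta b_\ell .$$
For a move from $(\ell,s)$ to $(\ell',s')$ with actual delay $u$, direct expansion gives
$$\eta_\ell u+w_{\ell'}(s')-w_\ell(s)=\Delta+\rho_\ell\bigl(\theta(s)-\theta(s')\bigr),$$
where
$$\Delta=(\eta_\ell-\rho_\ell)u+\delta(b_{\ell'}-b_\ell)+(v_{\ell'}-v_\ell)(\pi(s')).$$
For *wait*, put $\Delta=(\eta_\ell-\rho_\ell)s$, so that its cost is $w_\ell(s)+\Delta+O(\delta)$. For $s'\le0$ we have $z_{\ell'}=w_{\ell'}(s')+O(\delta)$.

Along a play, the non-negative quantities $\theta(s)-\theta(s')$ add up to $O(\delta)$, however many moves are made. Hence every terminating play from $(\ell,s)$ costs
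$$v_\ell(s)+\sum\Delta+O(\delta). \tag{4}$$

**Lower bound.** The perturbator always perturbs by $+\delta$, so every controller move has $u\ge2\delta$. Such a move has $\Delta\ge0$. For a permanent transition this follows from (G1) and (G2). For any other it follows from (G1), consistency and (3). A *wait* by the controller has $\Delta\ge0$ by (G1).

At his own locations the perturbator waits if $\rho_\ell=\eta_\ell$. Otherwise he takes the transition from (G3) with delay $\kappa\delta$. In both cases $\Delta=0$. By (4), every play costs at least $v_\ell(s)-O(\delta)$, since infinite plays cost $+\infty$.

**Upper bound.** Every perturbator move has $u\ge\kappa\delta$. By the reversed inequalities, every action of his has $\Delta\le0$.

The controller waits if $\rho_\ell=\eta_\ell$ or $s\le\delta$. This contributes $\Delta=O(\delta)$, at most once. Otherwise she takes the transition from (G3) with $t=\delta+\delta^2$. Then $\delta^2\le u\le2\delta+\delta^2$, and
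$$\Delta=(\eta_\ell-\rho_\ell)(u-2\delta)\le(\eta_\ell-\rho_\ell)\,\delta u/2 .$$
The total delay is at most $a+2\delta$, so $\sum\Delta\le O(\delta)$.

Every cycle contains a controller move, which takes time at least $\delta^2$, or a perturbator move that takes time at least $\delta$. So the play terminates, and by (4) it costs at most $v_\ell(s)+O(\delta)$. ∎

### D. Proof of Lemma 16

We first show that, among locations whose costs are equal at the end of a round, the least gain cannot drop in the next round.

**Lemma 17.** Let $z$ and $z'=z+a\rho$ be consistent, where $a>0$. Let $(\rho,b)$ and $(\rho',b')$ be gain–bias pairs for $z$ and $z'$. If $A$ is a level set of $z'$, then $\min_A\rho'\ge\min_A\rho$.

*Proof.* Suppose that $\mu=\min_A\rho'<\min_A\rho$. For each $\ell\in A$ with $\rho'_\ell=\mu$ we select a transition to another such location.

- At a controller location, $\eta_\ell\ge\rho_\ell>\mu=\rho'_\ell$. Select the transition given by (G3) for $(\rho',b')$.
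- At a perturbator location, $\eta_\ell\le\rho'_\ell=\mu<\rho_\ell$. Select the transition $\ell\to\ell'$ given by (G3) for $(\rho,b)$. It preserves $z$ and $\rho$, so it is tight for $z'$ and $\ell'\in A$. By (G1) and the minimality of $\mu$, $\rho'_{\ell'}=\mu$.

The selected transitions contain a cycle. Along this cycle $z$ never decreases, by consistency at controller locations and tightness at perturbator locations. So $z$ is constant on it. Hence $\rho=(z'-z)/a$ is also constant on it, with some value $\mu_0>\mu$.

Condition (G2) now applies to both pairs on every transition of the cycle. For $(\rho,b)$ it holds with equality at perturbator locations, and summing around the cycle gives $\sum\tau_\ell(\eta_\ell-\mu_0)\ge0$. For $(\rho',b')$ it holds with equality at controller locations, and summing gives $\sum\tau_\ell(\eta_\ell-\mu)\le0$. Since $\sum\tau_\ell>0$, we get $\mu_0\le\mu$, a contradiction. ∎

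*Proof of Lemma 16.* Suppose that there are infinitely many rounds, and let $s_j\uparrow s^*$. The gains depend only on the set of tight transitions, so they take finitely many values. Below, "eventually" means for all $s<s^*$ close enough to $s^*$.

Call a set $A$ of locations *isolated* if eventually $v_\ell(s)\ne v_{\ell'}(s)$ for all $\ell\in A$ and $\ell'\notin A$. We show by induction on $|A|$ that $v_\ell$ is eventually affine for every $\ell$ in an isolated set $A$.

Let $A$ be non-empty, and let $\mu$ be the least gain that occurs in $A$ in infinitely many rounds. Discard finitely many rounds, so that the isolation condition holds and all gains in $A$ are at least $\mu$. Then $\bar v_\ell(s)=v_\ell(s)-\mu s$ is non-decreasing for $\ell\in A$. Call $\ell\in A$ *flat* in a round if its gain is $\mu$. Its *height* in that round is the constant value of $\bar v_\ell$.

Suppose $\ell$ is flat in some round. By Lemma 17, some location with the same cost at the start of that round had gain at most $\mu$ in the previous round. This location lies in $A$ by isolation, so it was flat at the same height. No new height therefore appears, and only finitely many heights occur in total.

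Let $A_0$ be the non-empty set of locations that are flat infinitely often. Each of them is flat infinitely often at one height, so by monotonicity $\bar v_\ell$ is eventually constant. For $\ell\in A\setminus A_0$, the function $\bar v_\ell$ is eventually strictly increasing, so it eventually avoids those finitely many heights. Thus $A\setminus A_0$ is isolated, and the induction hypothesis completes the step.

The set of all locations is isolated, so every $v_\ell$ is eventually affine. But each round that ends before $s=1$ ends because two previously different coordinates of $v$ become equal. For finitely many affine functions this happens only finitely often, a contradiction. ∎
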